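\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\dt}{\mathrm{td}}
\newcommand{\FTD}{\mathrm{FTD}}
\newcommand{\ON}{\mathcal{N}}

\title{Hall's condition and minimum degree three give\\
four total dominating sets covering each vertex twice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kwon, Park, and Sano recently confirmed a conjecture of Goddard and Henning by finding, in any cubic graph, four total dominating sets that cover each vertex exactly twice.
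We prove that such sets exist in every graph with minimum degree at least three and a fractional perfect matching, and in particular in every $K_{1,4}$-free graph with minimum degree at least three.
We also show that the fractional total domatic number of a connected cubic graph exceeds two unless its total domination number is half its order.
\end{abstract}

\section{Introduction}

We consider finite simple graphs, and finite hypergraphs in which edges may be repeated.
In a graph $G$, we write $N_G(v)$ for the set of neighbors of a vertex $v$, and $N_G(S)$ for the set of vertices with a neighbor in $S$.
A \emph{total dominating set} is a set $T$ with $N_G(T)=V(G)$, and $\gamma_t(G)$ is the least size of such a set.
The \emph{total domatic number} $\dt(G)$, due to Cockayne, Dawes, and Hedetniemi~\cite{CDH}, is the maximum size of a family of pairwise disjoint total dominating sets.
Goddard and Henning~\cite{GH} defined the \emph{fractional total domatic number} $\FTD(G)$ as the supremum of the ratios $p/q$ for which some $p$ total dominating sets, with repetitions allowed, cover each vertex at most $q$ times.
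If $G$ has order $n$ and no isolated vertex, then
\[
  \dt(G)\le\FTD(G)\le n/\gamma_t(G).
\]

By results of Tuza~\cite{Tuz} and of Chv\'atal and McDiarmid~\cite{CM}, minimum degree at least three implies $\gamma_t(G)\le n/2$.
Nevertheless, $\FTD(G)$ can be arbitrarily close to $1$, however large the minimum degree is~\cite{GH}.
An additional hypothesis is therefore needed to obtain $\FTD(G)\ge2$, and regularity is known to suffice.
For degree at least four, a theorem of Thomassen~\cite{Tho92} even gives $\dt(G)\ge2$.
For cubic graphs, where $\dt(G)=1$ can occur, the bound $\FTD(G)\ge2$ is due to Henning and Yeo~\cite{HY17}.
Goddard and Henning~\cite[Conjecture~38]{GH} expected four sets to be enough to witness this bound, and Kwon, Park, and Sano proved that they are.

\begin{theorem}[\cite{KPS}]\label{thm:KPS}
If $G$ is cubic, then some four total dominating sets of $G$ cover each vertex exactly twice.
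\end{theorem}

Their proof uses a structure theorem of McCuaig~\cite{McC} to locate a copy of the Heawood graph minus a vertex, and then replaces this copy to obtain a smaller cubic graph.
We show by a different argument that regularity can be replaced by Hall's condition.

\begin{theorem}\label{thm:main}
Let $G$ be a graph with minimum degree at least three such that
\begin{equation}\label{eq:hall}
  |N_G(S)|\ge|S|\qquad\text{for every } S\subseteq V(G).
\end{equation}
Then some four total dominating sets of $G$ cover each vertex exactly twice.
\end{theorem}

Condition~\eqref{eq:hall} is well known to be equivalent to the existence of a fractional perfect matching.
Thus Theorem~\ref{thm:main} applies to every graph with minimum degree at least three that is regular, or has a perfect matching, or has a $2$-factor.
It also has the following consequence, where \emph{$K_{1,s}$-free} means having no induced $K_{1,s}$.

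\begin{corollary}\label{cor:star}
Let $d\ge3$. If $G$ is $K_{1,d+1}$-free and has minimum degree at least $d$, then some four total dominating sets of $G$ cover each vertex exactly twice.
\end{corollary}

The case $d=3$ already contains Theorem~\ref{thm:KPS}.
It also gives $\FTD(G)\ge2$ for claw-free graphs with minimum degree at least three.
Goddard and Henning~\cite{GH} proved $\FTD(G)\ge3/2$ for claw-free graphs with minimum degree at least two, and suggested that minimum degree three might force $\dt(G)\ge2$.

We deduce Theorem~\ref{thm:main} from a result on \emph{transversals} of hypergraphs, that is, vertex sets meeting all edges.
Its $3$-uniform $3$-regular case was asked for in~\cite[Question~39]{GH} and proved in~\cite{KPS}.

\begin{theorem}\label{thm:hyper}
Let $H$ be a hypergraph whose edges have size at least three and admit a system of distinct representatives.
Then some four transversals of $H$ cover each vertex exactly twice.
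\end{theorem}

The method also gives stronger conclusions for cubic graphs themselves.
The four sets can be arranged in two almost disjoint pairs, and the graphs attaining the bound $\FTD(G)\ge2$ can be determined.

\begin{theorem}\label{thm:regular}
Let $G$ be a connected regular graph of order $n$ and degree at least three.
\begin{enumerate}
\item[\textup{(i)}] There are total dominating sets $T_1,\dots,T_4$ covering each vertex exactly twice such that each of $T_1\cap T_2$ and $T_3\cap T_4$ has at most one vertex if $G$ is not bipartite, and at most two vertices if $G$ is bipartite.
\item[\textup{(ii)}] $\FTD(G)=2$ if $\gamma_t(G)=n/2$, and $\FTD(G)>2$ otherwise.
\end{enumerate}
\end{theorem}

The graphs with $\gamma_t(G)=n/2$ in~(ii) were classified by Henning and Yeo~\cite{HY08}.
They are the generalized Petersen graph $GP(8,3)$ and the members of two explicit infinite families of cubic graphs.

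The triangle shows that minimum degree two is not enough in Theorem~\ref{thm:main}.
In Section~\ref{sec:sharp} we show that the case $d=3$ of Corollary~\ref{cor:star} does not extend to $K_{1,5}$-free graphs.
We also show that~\eqref{eq:hall} cannot be relaxed to $|N_G(S)|\ge(1-\varepsilon)|S|$ for any $\varepsilon>0$, whatever lower bound is imposed on the minimum degree.

\section{Preliminaries}

\subsection{Basic observations}

Let $H=(V,E)$ be a hypergraph.
For a family $A\subseteq E$, let $V(A)$ be the union of its edges, and let
\[
  \sigma(A)=|V(A)|-|A|.
\]
Since $V(A\cup B)=V(A)\cup V(B)$ and $V(A\cap B)\subseteq V(A)\cap V(B)$, we have
\begin{equation}\label{eq:sub}
  \sigma(A\cup B)+\sigma(A\cap B)\le\sigma(A)+\sigma(B).
\end{equation}

Adapting the terminology of~\cite{KPS}, a \emph{$(4{:}2)$-coloring} of $H$ assigns to each vertex $v$ a $2$-element set $c(v)\subseteq[4]=\{1,2,3,4\}$ so that $\bigcup_{v\in e}c(v)=[4]$ for every edge $e$.
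Via $T_i=\{v:i\in c(v)\}$, this is the same as a list of four transversals covering each vertex exactly twice.

A $2$-coloring of a set $X\subseteq V$ \emph{splits} an edge $e$ if both colors occur on $e\cap X$.
We call $H$ \emph{$2$-colorable} if some $2$-coloring of $V$ splits all edges.
The next lemma is due to Lov\'asz~\cite{Lov}.
We include a proof by the linear algebra argument of Seymour~\cite{Sey}.

\begin{lemma}[\cite{Lov,Sey}]\label{lem:lovasz}
If $\sigma(A)\ge1$ for every nonempty $A\subseteq E$, then $H$ is $2$-colorable.
\end{lemma}

\begin{proof}
We use induction on $|E|$, and may assume that $E\ne\emptyset$ and $V=V(E)$.
As $|V|>|E|$, there is a nonzero $x\in\mathbb R^V$ with $\sum_{v\in e}x_v=0$ for all $e\in E$.
Coloring the support of $x$ by sign splits every edge that meets the support, and there is at least one such edge.
Apply the induction hypothesis to the remaining vertices and edges.
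\end{proof}

Suppose that all vertices of an edge $e$ are colored in some $2$-coloring.
A vertex $v\in e$ \emph{owns} $e$ if no other vertex of $e$ has the color of $v$.
An edge of size at least three has at most one owner, and a split edge stays split when one vertex that does not own it is uncolored.
Counting owners in order to find a vertex that can be uncolored is an idea of Henning and Yeo~\cite{HY18}.
They call such vertices free, and their result on free variables in~\cite{HY18} also underlies~\cite{HY17}.

For disjoint sets $J,F\subseteq V$, we write $J\to F$ if some $2$-coloring of $V\setminus(J\cup F)$ splits every edge disjoint from $J$.
We omit the braces around single vertices.

\begin{proposition}\label{prop:pair}
If $J\to F$, then $H$ has two transversals with intersection $J$ and union $V\setminus F$.
Consequently, if $u\to v$ and $v\to u$, then $H$ has transversals $T_1,\dots,T_4$ covering each vertex exactly twice with $T_1\cap T_2=\{u\}$ and $T_3\cap T_4=\{v\}$.
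\end{proposition}

\begin{proof}
For the first statement, add $J$ to each of the two color classes.
For the second, obtain $T_1,T_2$ from $u\to v$ and $T_3,T_4$ from $v\to u$.
The vertex $u$ lies only in $T_1$ and $T_2$, the vertex $v$ lies only in $T_3$ and $T_4$, and any other vertex lies in exactly one set of each pair.
\end{proof}

\subsection{Partial colorings of irreducible hypergraphs}

We call $H=(V,E)$ \emph{irreducible} if its edges have size at least three, $V=V(E)$, $|E|=|V|>0$, and $\sigma(A)\ge1$ whenever $\emptyset\ne A\subsetneq E$.
A family $A$ with $\emptyset\ne A\subsetneq E$ and $\sigma(A)=1$ is \emph{tight}.
In the three lemmas below, $H=(V,E)$ is irreducible.

\begin{lemma}\label{lem:greedy}
Let $\emptyset\ne X\subseteq V$, and let $e_z$, for $z\in V\setminus X$, be distinct members of $E$ with $z\in e_z$.
Then every $2$-coloring of $X$ extends to a $2$-coloring of $V$ that splits all the edges $e_z$.
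\end{lemma}

\begin{proof}
As long as there is an uncolored vertex $z$ such that $e_z$ contains a colored vertex $y$, give $z$ the color opposite to that of $y$.
This splits $e_z$.
Suppose that the process stops with a nonempty set $U$ of uncolored vertices.
Then $A=\{e_z:z\in U\}$ satisfies $V(A)\subseteq U$, so $\sigma(A)\le0$.
Since $0<|A|=|U|<|V|=|E|$, this contradicts irreducibility.
\end{proof}

\begin{lemma}\label{lem:free}
Suppose that $H$ is not $2$-colorable, and let $A$ be tight.
Then some vertex $u\in V(A)$ has the following properties for every $r\in E\setminus A$.
\begin{enumerate}
\item[\textup{(i)}] $u\notin r$.
\item[\textup{(ii)}] There is a $2$-coloring of $V$ that splits all edges other than $r$ and in which $u$ owns no edge.
\item[\textup{(iii)}] $v\to u$ for every $v\in r$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:lovasz}, some $2$-coloring $\varphi$ of $V(A)$ splits all edges of $A$.
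Since $|V(A)|>|A|$, we can choose $u\in V(A)$ that owns no edge of $A$.

Fix $r\in E\setminus A$, and let $E'=E\setminus(A\cup\{r\})$.
For $B\subseteq E'$, the family $A\cup B$ is nonempty and omits $r$, so
\[
  |V(B)\setminus V(A)|-|B|=\sigma(A\cup B)-\sigma(A)\ge0.
\]
Moreover, $|E'|=|V\setminus V(A)|$.
By Hall's theorem, there is a bijection $z\mapsto e_z$ from $V\setminus V(A)$ to $E'$ with $z\in e_z$.

Suppose that $u\in r$, and put $e_u=r$.
The restriction of $\varphi$ to $V(A)\setminus\{u\}$ still splits all edges of $A$.
By Lemma~\ref{lem:greedy}, it extends to a $2$-coloring that also splits all edges of $E'\cup\{r\}$.
This is impossible because $H$ is not $2$-colorable, and (i) follows.

As $r$ was arbitrary, all edges containing $u$ belong to $A$.
Hence extending $\varphi$ by Lemma~\ref{lem:greedy} with $X=V(A)$ proves~(ii).
If $v\in r$, then $v\ne u$, and after uncoloring $u$ and $v$ every edge avoiding $v$ is still split.
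This proves~(iii).
\end{proof}

\begin{lemma}\label{lem:common}
If a vertex $s$ lies in $V(A)$ for every tight family $A$, then $s\to t$ for every vertex $t\ne s$.
\end{lemma}

\begin{proof}
A nonempty family $B$ of edges avoiding $s$ is neither $E$ nor tight, so $\sigma(B)\ge2$ and $|V(B)\setminus\{t\}|\ge|B|+1$.
Therefore Lemma~\ref{lem:lovasz} applies to the hypergraph on $V\setminus\{s,t\}$ that has an edge $e\setminus\{t\}$ for each $e\in E$ avoiding $s$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

\begin{theorem}\label{thm:irr}
An irreducible hypergraph that is not $2$-colorable has distinct vertices $u$ and $v$ with $u\to v$ and $v\to u$.
\end{theorem}

\begin{proof}
Let $H=(V,E)$ be such a hypergraph.
Suppose first that there are tight families $A$ and $B$ with no edge in common.
Let $u\in V(A)$ and $v\in V(B)$ be the vertices given by Lemma~\ref{lem:free} for $A$ and $B$, respectively.
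The vertex $v$ lies in an edge of $B\subseteq E\setminus A$, so $v\ne u$ and $v\to u$.
By symmetry, $u\to v$.

Now suppose that any two tight families have an edge in common.
Let $A_1,\dots,A_k$ be the inclusion-minimal tight families.
Every tight family contains one of them, so by Lemma~\ref{lem:common} it suffices to find two vertices that lie in all the sets $V(A_i)$.
This is clear if $k\le1$, so let $k\ge2$.

For $i\ne j$, the family $A_i\cap A_j$ is a nonempty proper subfamily of $A_i$.
It is therefore not tight, and $\sigma(A_i\cap A_j)\ge2$.
By~\eqref{eq:sub} we get $\sigma(A_i\cup A_j)\le0$, and so $A_i\cup A_j=E$.
In other words, the families $E\setminus A_i$ are pairwise disjoint.
Since $|V|=|E|$ and $|V(A_i)|=|A_i|+1$, it follows that
\[
  \sum_{i=1}^k|V\setminus V(A_i)|=\sum_{i=1}^k\bigl(|E\setminus A_i|-1\bigr)\le|V|-k.
\]
Hence at least $k\ge2$ vertices lie in all the sets $V(A_i)$.
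\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hyper}]
Every irreducible hypergraph has a $(4{:}2)$-coloring.
Indeed, if it is $2$-colorable, then we take each color class twice, and otherwise we use Theorem~\ref{thm:irr} and Proposition~\ref{prop:pair}.

Let $(x_e)_{e\in E}$ be a system of distinct representatives for $H=(V,E)$.
Let $D$ be the digraph on $V$ with an arc from $x_e$ to each other vertex of $e$, for every $e\in E$.
Call a strong component $K$ of $D$ \emph{terminal} if no arc leaves it.
For such a component, all edges of $E_K=\{e:x_e\in K\}$ are contained in $K$.
If some vertex of $K$ represents no edge, then $|K|=1$ and $E_K=\emptyset$.
Otherwise $(K,E_K)$ is irreducible.
To see this, note that $|E_K|=|K|$, and that for $\emptyset\ne A\subsetneq E_K$ some arc leaves $\{x_e:e\in A\}$, which gives $\sigma(A)\ge1$.
In either case $(K,E_K)$ has a $(4{:}2)$-coloring.
Let $c$ be the union of these colorings, and let $W$ be the union of the terminal components.

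Every vertex outside $W$ has a directed path to $W$, and we color these vertices in order of increasing distance to $W$.
When $x_e$ is considered, it has an out-neighbor $y\in e$ that is already colored, and we set $c(x_e)=[4]\setminus c(y)$.
Then the colors on $e$ cover $[4]$.
The result is a $(4{:}2)$-coloring of $H$.
\end{proof}

Let $\ON(G)$ be the hypergraph on $V(G)$ with one edge $N_G(v)$ for each $v\in V(G)$.
A set is a transversal of $\ON(G)$ precisely when it is a total dominating set of $G$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The edges of $\ON(G)$ have size at least three.
By~\eqref{eq:hall} and Hall's theorem, they admit a system of distinct representatives.
Apply Theorem~\ref{thm:hyper}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:star}]
Let $S\subseteq V(G)$, and let $I$ be the set of isolated vertices of $G[S]$.
In any graph, $S\setminus I$ and $N_G(I)$ are disjoint subsets of $N_G(S)$, so
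\begin{equation}\label{eq:indep}
  |N_G(S)|\ge|S\setminus I|+|N_G(I)|.
\end{equation}
Each vertex of $I$ has at least $d$ neighbors, while no vertex has more than $d$ neighbors in the independent set $I$.
Thus $|N_G(I)|\ge|I|$, and $G$ satisfies~\eqref{eq:hall}.
\end{proof}

\section{Proof of Theorem~\ref{thm:regular}}

For a function $w$ on the vertices, we write $w(X)=\sum_{v\in X}w(v)$.

\begin{lemma}\label{lem:weight}
Let $H=(V,E)$ be an irreducible hypergraph in which every vertex lies in at least three edges.
If $w\colon V\to\mathbb R_{\ge0}$ satisfies $w(T)\ge w(V)/2$ for every transversal $T$, then $w$ is constant.
\end{lemma}

\begin{proof}
If $J\to F$, then the two transversals of Proposition~\ref{prop:pair} have total weight $w(V)+w(J)-w(F)$.
Hence
\begin{equation}\label{eq:weight}
  J\to F\quad\text{implies}\quad w(J)\ge w(F).
\end{equation}
Let $\mu$ be the minimum of $w$, and suppose that $M=\{v:w(v)>\mu\}$ is nonempty.
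Since $M\ne V$ and $H$ is irreducible, fewer than $|M|$ edges are contained in $M$.
By Lemma~\ref{lem:lovasz}, some $2$-coloring of $M$ splits all these edges, and some $y\in M$ owns none of them.
So $V\setminus M\to y$, and~\eqref{eq:weight} shows that $\mu>0$.

Suppose that some $2$-coloring of $V$ splits all edges.
Every vertex $v$ owns an edge, since otherwise $\emptyset\to v$, contrary to~\eqref{eq:weight}.
As $|E|=|V|$, every vertex owns exactly one edge.
The $|M|$ edges owned by the vertices of $M$ are not all contained in $M$, so the edge owned by some $y\in M$ contains a vertex $z\notin M$.
Then $z\to y$, which contradicts~\eqref{eq:weight}.

Thus $H$ is not $2$-colorable.
Choose $z$ with $w(z)=\mu$.
By~\eqref{eq:weight}, the relation $z\to y$ fails for $y\in M$, so Lemma~\ref{lem:common} gives a tight family $A$ with $z\notin V(A)$.
Let $r$ be an edge containing $z$, and take the vertex $u$ and the coloring of Lemma~\ref{lem:free}(ii).
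Put $P=V\setminus V(A)$.
The family $E\setminus A$ has $|P|+1$ edges, and at least three of them contain $z$.
So at most $|P|-2$ edges meet $P$ and avoid $z$, and some $u'\in P\setminus\{z\}$ owns no edge avoiding $z$.
No edge contains both $u$ and $u'$, because all edges containing $u$ belong to $A$.
Therefore every edge avoiding $z$ stays split when $z$, $u$ and $u'$ are uncolored, that is, $z\to\{u,u'\}$.
Now~\eqref{eq:weight} gives $\mu\ge2\mu$, a contradiction.
\end{proof}

Let $\tau(H)$ be the least size of a transversal of $H$.
Henning and Yeo~\cite{HY08} determined the connected hypergraphs with edges of size at least three for which $4\tau(H)=|V|+|E|$.
We state the regular case of their theorem, which is needed only for bipartite graphs in Theorem~\ref{thm:regular}(ii).

\begin{theorem}[\cite{HY08}]\label{thm:HY}
Let $d\ge3$, and let $H$ be a connected $d$-uniform $d$-regular hypergraph with $\tau(H)=|V(H)|/2$.
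Then $H$ is isomorphic to the hypergraph of all translates of $\{0,1,3\}$ in $\mathbb Z_8$, or of $\{(0,0),(1,0),(1,1)\}$ in $\mathbb Z_k\times\mathbb Z_2$ for some $k\ge2$.
\end{theorem}

The \emph{dual} of a hypergraph is obtained by exchanging the roles of vertices and edges.
In an abelian group, the dual of the hypergraph of translates of a set $Q$ is the hypergraph of translates of $-Q$.
Negation therefore shows that each hypergraph in Theorem~\ref{thm:HY} is isomorphic to its dual.

\begin{proof}[Proof of Theorem~\ref{thm:regular}]
Let $d$ be the degree of $G$.
Two vertices are in the same component of $\ON(G)$ exactly when $G$ has a walk of even length between them.
So $\ON(G)$ is connected if $G$ is not bipartite, and otherwise it has two components, which are dual to each other.
Each component is $d$-uniform and $d$-regular.
For a nonempty family $A$ of its edges, counting incidences gives $d|A|\le d|V(A)|$.
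Equality holds exactly when $A$ contains every edge meeting $V(A)$, that is, when $A$ consists of all edges of the component.
Hence each component is irreducible.

For~(i), we choose the four sets separately in each component and take unions.
In a $2$-colorable component, let $T_1=T_3$ and $T_2=T_4$ be the color classes.
In any other component, use Theorem~\ref{thm:irr} and Proposition~\ref{prop:pair}.
Each component contributes at most one vertex to $T_1\cap T_2$ and at most one to $T_3\cap T_4$.

For~(ii), part~(i) gives $2\le\FTD(G)\le n/\gamma_t(G)$.
It remains to show that $\FTD(G)=2$ implies $\gamma_t(G)=n/2$.
The number $\FTD(G)$ is the maximum of $\sum_T y_T$ over all nonnegative weights $y_T$ on the total dominating sets with $\sum_{T\ni v}y_T\le1$ for every vertex $v$.
If it equals $2$, then linear programming duality gives $w\colon V(G)\to\mathbb R_{\ge0}$ such that $w(V(G))=2$ and $w(T)\ge1$ for every total dominating set $T$.
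Some component $H$ of $\ON(G)$ with $w(V(H))>0$ has no transversal of weight less than $w(V(H))/2$, since otherwise a union of transversals of the components would have weight less than $1$.
By Lemma~\ref{lem:weight}, $w$ is constant on $V(H)$.
Thus $\tau(H)\ge|V(H)|/2$, and equality holds by Theorem~\ref{thm:hyper}.

If $G$ is not bipartite, then $\gamma_t(G)=\tau(H)=n/2$.
If $G$ is bipartite, then the other component is the dual of $H$, so it is isomorphic to $H$ by Theorem~\ref{thm:HY}.
In this case $\gamma_t(G)=2\tau(H)=n/2$.
\end{proof}

\section{Sharpness}\label{sec:sharp}

\begin{proposition}\label{prop:affine}
There is a graph $G$ with minimum degree three and maximum degree four such that $|N_G(S)|\ge|S|-3$ for every $S\subseteq V(G)$, and $\FTD(G)\le9/5$.
\end{proposition}

\begin{proof}
Let $G$ be the point--line incidence graph of the affine plane of order three.
The nine points have degree four, and the twelve lines have degree three.
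A set $P$ of points has at least $4|P|/3$ neighbors, and a set $A$ of lines has at least $3|A|/4\ge|A|-3$ neighbors.
This gives the bound on $|N_G(S)|$.

We recall why any five points contain a line.
Otherwise, each of the four lines through one of the five points contains exactly one other.
Then every line contains an even number of the five points, which is impossible because three parallel lines partition the plane.
Hence every total dominating set of $G$ contains at least five of the nine points, and $\FTD(G)\le9/5$.
\end{proof}

\begin{proposition}\label{prop:ratio}
For every $d\ge3$ and $0<\varepsilon<1$, there is a graph $G$ with minimum degree $d$ such that $|N_G(S)|\ge(1-\varepsilon)|S|$ for every $S\subseteq V(G)$, and no four total dominating sets cover each vertex at most twice.
\end{proposition}

\begin{proof}
We first construct a $d$-uniform hypergraph $H=(V,E)$.
Fix an integer $m\ge1/\varepsilon$ and a set $B$ of $6(d-2)+1$ vertices.
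For each $(d-1)$-subset $X$ of $B$, put $X_0=X$ and add disjoint sets $X_1,\dots,X_m$ of new vertices, where $|X_i|=d-1$ for $i<m$ and $|X_m|=d$.
Let $E_X$ consist of the edge $X_m$ and the edges $e_y=X_{i-1}\cup\{y\}$ for $1\le i\le m$ and $y\in X_i$.
Let $E$ be the union of the families $E_X$.

In a $(4{:}2)$-coloring of $H$, some $(d-1)$-subset $X$ of $B$ would be monochromatic, since there are six colors.
If $X_{i-1}$ is monochromatic, then every vertex of $X_i$ must have the complementary color.
So the edge $X_m$ would be monochromatic.
Therefore $H$ has no $(4{:}2)$-coloring.

After any one edge is removed from $E_X$, the other edges have distinct representatives in $X_1\cup\dots\cup X_m$.
If $X_m$ is removed, represent each $e_y$ by $y$.
If $e_{y_j}$ is removed, where $y_j\in X_j$, choose $y_i\in X_i$ for $j<i\le m$.
Then represent $e_{y_i}$ by $y_{i-1}$ for $j<i\le m$, the edge $X_m$ by $y_m$, and each other $e_y$ by $y$.
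A family $A\subseteq E$ contains at most $|A|/m$ of the families $E_X$ in full, so $|V(A)|\ge(1-\varepsilon)|A|$.

Let $G$ be the graph on $V\cup E$ in which $V$ is a clique and each $e\in E$ is adjacent precisely to its $d$ elements.
Its minimum degree is $d$.
Four total dominating sets covering each vertex at most twice would restrict to four transversals of $H$, and enlarging these would give a $(4{:}2)$-coloring of $H$.
So no such sets exist.

By~\eqref{eq:indep}, it remains to bound $|N_G(I)|$ for independent sets $I$.
The case $I\subseteq E$ was treated above.
Otherwise $I$ contains exactly one vertex $v\in V$, and omits an edge $e\in E$ that contains $v$.
Then $|I|\le|E|$ and $N_G(I)\supseteq(V\setminus\{v\})\cup\{e\}$, so $|N_G(I)|\ge|V|\ge(1-\varepsilon)|E|\ge(1-\varepsilon)|I|$.
\end{proof}

Thus~\eqref{eq:hall} can be weakened neither by a constant factor nor by an additive term of three.
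Our results do not decide the additive terms one and two.

\begin{question}
Does Theorem~\ref{thm:main} remain true if~\eqref{eq:hall} is replaced by $|N_G(S)|\ge|S|-2$ for every $S\subseteq V(G)$?
\end{question}

\end{document}
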